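# Heights of special cycles on Shimura curves and Kronecker's limit formula

Claude

*Autonomous unpublished manuscript*

In [11], Kudla, Rapoport and Yang proved that the heights of the special cycles on the integral model of a Shimura curve are Fourier coefficients of the derivative, at $s=\frac12$, of an Eisenstein series of weight $\frac32$. They evaluated both sides in closed form and compared the results. The analogue for the modular curve is due to Yang [23]. In that case Bruinier and Funke [2] found a short proof based on Kronecker's limit formula, which Du and Yang [5] extended to $X_0(N)$. Their method needs an Eisenstein series on the curve itself, so it does not apply to a compact curve. In this paper we reduce the compact case to Kronecker's formula by another route. One identity between Euler factors then accounts for all the vertical components.

Here is the statement. Let $B$ be an indefinite quaternion division algebra over $\mathbb Q$ of discriminant $D$, and let $O_B$ be a maximal order. Let $\mathcal M$ be the moduli stack over $\mathbb Z$ of abelian surfaces with a special $O_B$-action. It carries the metrized Hodge bundle $\hat\omega$ and arithmetic divisors $\hat{\mathcal Z}(m,v)$, for $m\in\mathbb Z$ and $v>0$. For $\tau=u+iv$ and $q=e^{2\pi i\tau}$, put
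$$\phi_{\rm height}(\tau)=\sum_m\langle\hat{\mathcal Z}(m,v),\hat\omega\rangle\,q^m .$$
Let $\mathcal E(\tau,s;D)$ be the modified Eisenstein series of [11]. All these objects are defined in sections 1–3.

**Theorem A** (Kudla–Rapoport–Yang). *There is a constant $\mathbf c$ such that*
$$\phi_{\rm height}(\tau)=\mathcal E'(\tau,\tfrac12;D)+\mathbf c .$$

To explain the proof, put $t=s+\frac12$ and $\Delta=-4m$. For the modular curve, the $m$-th Fourier coefficient involves Zagier's function $L(t,\Delta)=\prod_pL_p(t,\Delta)$. We show that, modulo $(t-1)^2$, passing to $\mathcal E(\tau,s;D)$ replaces $L_p$, for each $p\mid D$, by
$$F_p(t,\Delta)=p^t-(p^t-1)L_p(t,\Delta).\tag{0.1}$$
If $p$ does not divide the conductor of $\Delta$, then $F_p$ is $L_p$ multiplied by Eichler's local embedding number. So when the conductor is prime to $D$, we obtain a constant multiple of $L(t,\Delta)$. Kronecker's formula identifies the resulting derivative with the height of the horizontal part of the cycle. In general one has
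$$p^tF_p(t,p^2\Delta)=F_p(t,\Delta)+(p^t-1)(1-p^{1-t})\,L_p(t,\Delta).\tag{0.2}$$
At $t=1$ the last term vanishes, and its derivative is $(p-1)\log p\cdot L_p(1,\Delta)$. Globally, this counts embeddings into the definite quaternion algebra of discriminant $D/p$, and the same embeddings count vertical components. The archimedean term comes down to the areas of hyperbolic discs and collars.

Thus no Faltings height and no derivative of $L_p$ has to be evaluated. We do not need the study of isogenies of $p$-divisible groups or the induction on conductors in [11, §10]. We also avoid the summations over the Bruhat–Tits tree and the dyadic appendix in [11, §11], and the explicit densities and hypergeometric functions in [11, §§14–15]. Split, inert and ramified primes are distinguished only in counting the roots of a quadratic polynomial, and $p=2$ is treated like any other prime.

From [11] we take definitions but no results; its numbering is that of the arXiv version. Besides standard facts on abelian varieties and Eisenstein series, we use:

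- Kronecker's limit formula and Dirichlet's class number formula;
- Eichler's formulas for volumes, masses and embeddings;
- the theorems of Drinfeld and Serre–Tate;
- the basic properties of the Weil index.

Each is stated where it is needed.

Several ingredients come from earlier work. The division of the height into three contributions, and the unfolding to embedding numbers, follow [11]. The function $L(t,\Delta)$ is studied in [25]. Kaneko [6] used Kronecker's formula and zeta functions of orders to recover the Chowla–Selberg formula of Nakkajima and Taguchi [13], and Proposition 7.2 is a form of his argument. The product decomposition in Lemma 7.1 is known, cf. [17], [19], [16]. The description of special cycles as fixed loci is due to Genestier and is developed in [10]. The comparison in Lemma 10.1 plays the role that [22, Proposition 8.2] plays in [11]. Difference formulas in the spirit of (0.2) have been used for other arithmetic Siegel–Weil identities, for example in [26]. What we add is the use of (0.1) and (0.2) to match the two sides without evaluating them.

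### Contents

**Part I. Arithmetic geometry**
§1. The stack $\mathcal M$ and its uniformizations
§2. Special cycles and their heights

**Part II. Eisenstein series**
§3. The series of weight 3/2
§4. The main identity
§5. Fourier coefficients and their derivatives

**Part III. Computations: geometric**
§6. Counting embeddings
§7. The horizontal contribution
§8. The vertical contribution
§9. The archimedean contribution

**Part IV. Computations: analytic**
§10. Local Whittaker functions

References

## Part I. Arithmetic geometry

### 1. The stack $\mathcal M$ and its uniformizations

The stack $\mathcal M$ classifies abelian surfaces $A$ with an action $\iota$ of $O_B$ such that $\det(\iota(b)\mid{\rm Lie}\,A)={\rm Nrd}(b)$ as polynomial functions. It is a proper flat Deligne–Mumford stack of relative dimension $1$ over $\mathbb Z$, smooth over $\mathbb Z[1/D]$.

Fix an isomorphism $B_{\mathbb R}\simeq M_2(\mathbb R)$, and put $\Gamma=O_B^\times$ and $\mathfrak H^\pm=\mathbb C\setminus\mathbb R$. The surfaces $A_z=\mathbb C^2/O_B\binom z1$ give an isomorphism
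$$\mathcal M(\mathbb C)\simeq[\Gamma\backslash\mathfrak H^\pm].$$
Degrees and integrals are taken in the sense of stacks. In particular, an integral over $[\Gamma\backslash\mathfrak H^\pm]$ is half the integral over a fundamental domain.

On the top-degree holomorphic forms of a complex abelian variety of dimension $g$, we use the metric
$$\|\alpha\|^2=\Big(\frac{e^{-C}}{2\pi}\Big)^g\,\Big|\int_{A(\mathbb C)}\alpha\wedge\bar\alpha\Big|,\qquad C=\tfrac12(\log4\pi+\gamma),\tag{1.1}$$
where $\gamma$ is Euler's constant. The corresponding stable Faltings height $h^*_{\rm Fal}$ is additive in products.

Let $\hat\omega$ be the bundle $\omega=\wedge^2({\rm Lie}\,A)^*$ on $\mathcal M$ with this metric. Its Chern form is $\mu=\frac1{2\pi}y^{-2}dx\,dy$. Eichler's volume formula [20, IV.1] reads
$$\deg\omega_{\mathbb C}={\rm vol}(\mathcal M(\mathbb C))=\frac1{12}\prod_{p\mid D}(p-1).\tag{1.2}$$

For squarefree $N$, let $B_N$ be the quaternion algebra of discriminant $N$, and let $\mathcal R$ be a maximal order in it. Choose representatives $g_i$ for $B_N^\times\backslash\hat B_N^\times/\hat{\mathcal R}^\times$, and put $\mathcal R_i=B_N\cap g_i\hat{\mathcal R}g_i^{-1}$. For $N=D$ there is one double coset, and we take $\mathcal R_1=O_B$. If $B_N$ is definite, Eichler's mass formula [20, V.2] reads
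$$\sum_i\frac1{|\mathcal R_i^\times|}=\frac1{24}\prod_{p\mid N}(p-1).\tag{1.3}$$

Now let $p\mid D$ and $W=W(\bar{\mathbb F}_p)$. Fix $(A_0,\iota)\in\mathcal M(\bar{\mathbb F}_p)$, and put $B'={\rm End}^0(A_0,\iota)$. Let $\mathcal N$ be the formal scheme over $W$ that classifies special formal $O_{B,p}$-modules $X$ with an $O_B$-linear quasi-isogeny, modulo $p$, to $A_0[p^\infty]$. Let $Y$ be the set of $O_B$-stable lattices in the prime-to-$p$ rational Tate module of $A_0$.

**Theorem 1.1** (Drinfeld [4]; see [1] and [15, Theorems 3.72 and 6.30]).

(i) *One has $B'\simeq B_{D/p}$ and $Y\simeq B'^\times(\mathbb A_f^p)/\hat{\mathcal R}^{p,\times}$. The $p$-adic completion of $\mathcal M_W$ is $[B'^\times\backslash(\mathcal N\times Y)]$. Over a connected base, the $O_B$-endomorphisms of the surface attached to $(X,\mathfrak t)$ are the elements of $B'$ that preserve $\mathfrak t$ and induce endomorphisms of $X$.*

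(ii) *For a suitable identification $B'_p=M_2(\mathbb Q_p)$, there is an equivariant isomorphism $\mathcal N\simeq\hat\Omega_W\times\mathbb Z$. Here $g\in GL_2(\mathbb Q_p)$ acts naturally on the formal upper half plane $\hat\Omega$, and translates $\mathbb Z$ by ${\rm ord}_p\det g$.*

The special fiber of $\hat\Omega_W$ is reduced. Its components are projective lines $\mathbb P_{[\Lambda]}$, indexed by the homothety classes of lattices $\Lambda\subset\mathbb Q_p^2$. The generic point of $\mathbb P_{[\Lambda]}$ has an open neighborhood
$${\rm Spf}\ W[T,(T^p-T)^{-1}]^\wedge,\tag{1.4}$$
on which $GL(\Lambda)\simeq GL_2(\mathbb Z_p)$ acts by fractional linear transformations.

### 2. Special cycles and their heights

Let $V\subset B$ be the space of elements of trace zero, with $Q(x)={\rm Nrd}(x)=-x^2$ and $(x,x)=2Q(x)$. For $m\neq0$ put
$$S(m)=\{x\in V\cap O_B: Q(x)=m\}.$$
For $x\in S(m)$, let $O_x=\mathbb Q[x]\cap O_B$. The stabilizer of $x$ in $\Gamma$ is $O_x^\times$.

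For $m>0$, let $\mathcal Z(m)$ be the stack of triples $(A,\iota,x)$, where $x\in{\rm End}(A,\iota)$ has trace zero and $x^2=-m$. It is finite and unramified over $\mathcal M$. We regard it as a divisor by pushing forward its one-dimensional components, each with its generic multiplicity. For $m<0$, put $\mathcal Z(m)=0$.

The $O_B$-linear endomorphisms of the lattice of $A_z$ are the right multiplications by elements $x\in O_B$. Such a map is complex linear exactly on the locus where $\binom z1$ is an eigenvector of $x$. For $x\in S(m)$ with $m>0$, this is a quadratic equation in $z$ with one simple root in each half plane. Hence $\mathcal Z(m)_{\mathbb C}$ is reduced. It has two points for each $x\in S(m)/\Gamma$, both with automorphism group $O_x^\times$.

For $z\in\mathfrak H^\pm$, let $\pm e_z\in V_{\mathbb R}$ be the vectors with $Q(e_z)=1$ that fix $z$. Put $R(x,z)=\frac12(x,e_z)^2-2Q(x)$. Kudla's Green function [9] is
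$$\Xi(m,v)(z)=\sum_{x\in S(m)}-{\rm Ei}\big(-2\pi vR(x,z)\big)=\sum_{x\in S(m)}\int_{R(x,z)/2}^\infty e^{-4\pi vr}\,\frac{dr}r.\tag{2.1}$$
The classes in Theorem A are
$$\hat{\mathcal Z}(m,v)=(\mathcal Z(m),\Xi(m,v))\quad(m\ne0),\qquad\hat{\mathcal Z}(0,v)=-\hat\omega-(0,\log v).$$
If $m>0$ and $\mathcal Z(m)$ has no one-dimensional component, then $S(m)$ is empty and the class is zero, as in [11].

The height pairing is $\langle(\mathcal Z,g),\hat\omega\rangle=h_{\hat\omega}(\mathcal Z)+\frac12\int_{\mathcal M(\mathbb C)}g\,\mu$. For $m\neq0$ it takes the form
$$\langle\hat{\mathcal Z}(m,v),\hat\omega\rangle=h^{\rm hor}(m)+\sum_pd_p(m)\log p+\frac12\int_{\mathcal M(\mathbb C)}\Xi(m,v)\,\mu .\tag{2.2}$$
Here $d_p(m)$ is the degree of $\omega$ on the part of the divisor that lies in characteristic $p$, and
$$h^{\rm hor}(m)=\sum_{(A,\iota,x)\in\mathcal Z(m)(\mathbb C)}\frac{h^*_{\rm Fal}(A)}{|{\rm Aut}(A,\iota,x)|}.$$
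For $m=0$ we have
$$\langle\hat{\mathcal Z}(0,v),\hat\omega\rangle=-\langle\hat\omega,\hat\omega\rangle-\tfrac12{\rm vol}(\mathcal M(\mathbb C))\log v.\tag{2.3}$$

## Part II. Eisenstein series

### 3. The series of weight 3/2

From now on,
$$t=s+\tfrac12,\qquad\beta=\tfrac12(t-1),\qquad e(z)=e^{2\pi iz}.$$

For $p\le\infty$, let $V_p^+$ and $V_p^-$ be the trace zero subspaces of the split and the division quaternion algebra over $\mathbb Q_p$, with $Q={\rm Nrd}$. Let $\psi$ be the standard character of $\mathbb A/\mathbb Q$, and let $\omega_\psi$ be the Weil representation of the metaplectic cover of $SL_2$. A Schwartz function $\varphi$ on $V_p^\pm$ defines a standard section
$$\Phi(g,s)=(\omega_\psi(g)\varphi)(0)\,|a(g)|^{s-\frac12},$$
where ${\rm diag}(a(g),a(g)^{-1})$ is the diagonal part of an Iwasawa decomposition of $g$.

For finite $p$, let $\mathfrak L_p^\pm\subset V_p^\pm$ be the trace zero part of a maximal order. Let $\Phi_p^\pm$ be the section attached to its characteristic function. Let $\Phi_\infty$ be the section of weight $\frac32$ with value $1$ at the identity. It is attached to the Gaussian $e^{-2\pi Q}$ on the positive definite space $V_\infty^-$.

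For squarefree $N$, put $\Phi^N=\Phi_\infty\otimes\bigotimes_{p\mid N}\Phi_p^-\otimes\bigotimes_{p\nmid N}\Phi_p^+$ and
$$E(\tau,s;N)=v^{-\frac34}\sum_{\sigma\in P(\mathbb Q)\backslash SL_2(\mathbb Q)}\Phi^N(\sigma g_\tau,s).$$
Here $P$ is the upper triangular subgroup, $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and $g_\tau=n(u)\,{\rm diag}(v^{1/2},v^{-1/2})$. The series converges for ${\rm Re}\,s>1$ and continues meromorphically.

The normalization of [11, (6.23)] is $\mathbb E(\tau,s;N)=\nu_N(t)E(\tau,s;N)$, where
$$\nu_N(t)=-\frac{\Gamma(t+1)\,\zeta(2t)}{2\pi^{t+1}}\prod_{p\mid N}\Big(-\frac p{p+1}(p^t-p^{-t})\Big).\tag{3.1}$$
Since $D$ has an even number of prime factors, $\nu_D(1)=-{\rm vol}(\mathcal M(\mathbb C))$. The modified series is
$$\mathcal E(\tau,s;D)=\mathbb E(\tau,s;D)+\sum_{p\mid D}c_p(s)\,\mathbb E(\tau,s;D/p),\tag{3.2}$$
where $c_p$ is any rational function of $p^{-s}$ with
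$$c_p(\tfrac12)=0,\qquad c_p'(\tfrac12)=-\frac{p-1}{p+1}\log p.\tag{3.3}$$

### 4. The main identity

Write $\mathcal E(\tau,s;D)=\sum_mA_m(s,v)\,q^m$. In terms of coefficients, Theorem A is the following statement.

**Theorem 4.1.** *For $m\neq0$,*
$$\langle\hat{\mathcal Z}(m,v),\hat\omega\rangle=A_m'(\tfrac12,v).$$
*For $m=0$, the difference of the two sides is independent of $v$.*

In section 5 we split $A_m'(\frac12,v)$ into three terms. In sections 7–9 we identify them with the three terms of (2.2).

### 5. Fourier coefficients and their derivatives

Let $\Delta\equiv0,1\pmod 4$ be an integer. If $\Delta\neq0$, write $\Delta=n^2\Delta_0$, where $n\ge1$ and $\Delta_0$ is a fundamental discriminant or $1$. Then put
$$\chi=\Big(\frac{\Delta_0}{\cdot}\Big),\qquad k_p={\rm ord}_p\,n,\qquad\delta_N=\prod_{p\mid N}(1-\chi(p)).$$

Let $r_\Delta(a)$ be the number of roots modulo $a$ of a monic integral quadratic polynomial of discriminant $\Delta$. Equivalently, it is the number of $b$ modulo $2a$ with $b^2\equiv\Delta\pmod{4a}$. Following [25], put
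$$L(t,\Delta)=\frac{\zeta(2t)}{\zeta(t)}\sum_{a\ge1}\frac{r_\Delta(a)}{a^t}=\prod_pL_p(t,\Delta),\qquad L_p(t,\Delta)=\frac1{1+p^{-t}}\sum_{j\ge0}\frac{r_\Delta(p^j)}{p^{jt}}.\tag{5.1}$$
The factor $L_p$ does not change when $\Delta$ is multiplied by a square prime to $p$.

**Lemma 5.1.** (i) *If $\Delta\ne0$ and $p\nmid n$, then $L_p(t,\Delta)=(1-\chi(p)p^{-t})^{-1}$.*

(ii) *For all $\Delta$, one has $L_p(t,p^2\Delta)=1+p^{1-2t}L_p(t,\Delta)$.*

*Proof.* (i) If $\chi(p)\neq0$, Hensel's lemma gives $r_\Delta(p^j)=1+\chi(p)$ for $j\ge1$. If $\chi(p)=0$, we may take the polynomial to be Eisenstein at $p$. It then has one root modulo $p$ and none modulo $p^2$.

(ii) If $f(T)$ has discriminant $\Delta$, then $p^2f(T/p)$ has discriminant $p^2\Delta$ and is congruent to $T^2$ modulo $p$. Hence $r_{p^2\Delta}(p)=1$, and $r_{p^2\Delta}(p^{j+2})=p\,r_\Delta(p^j)$ for $j\ge0$. ∎

So for $\Delta\neq0$, the function $L(t,\Delta)$ differs from $L(t,\chi)$ in finitely many Euler factors, and $L(t,0)=\zeta(2t-1)$. Every $L_p$ is holomorphic at $t=1$.

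Write $x_+=\max(x,0)$, and put
$$L_p^-(t,\Delta)=p^t-\frac p{p+1}(p^t-p^{-t})\,L_p(t,\Delta),\tag{5.2}$$
$$G_m(t,v)=\frac{4^t}{2\pi}\,\beta v^\beta\int_0^\infty e^{-4\pi vr}(r+m)_+^{t/2}\,r^{\beta-1}dr.\tag{5.3}$$
The next formula is proved in section 10.

**Proposition 5.2.** *Only integral $m$ occur in the Fourier expansion of $\mathbb E(\tau,s;N)$. With $\Delta=-4m$, the coefficient of $q^m$ is*
$$\mathbf 1_{m=0}\,\nu_N(t)v^\beta+G_m(t,v)\prod_{p\nmid N}L_p(t,\Delta)\prod_{p\mid N}L_p^-(t,\Delta).$$

Let $F_p$ be as in (0.1). In the rest of this section, $\equiv$ denotes congruence modulo $(t-1)^2$.

**Lemma 5.3.** (i) $L_p^-+c_p(s)L_p\equiv F_p$.

(ii) *If $\Delta\neq0$ and $p\nmid n$, then $F_p=(1-\chi(p))L_p$.*

(iii) *The identity (0.2) holds.*

(iv) *If $\Delta$ is a square, possibly zero, then $F_p(1,\Delta)=0$.*

*Proof.* At $t=1$, the function $\frac p{p+1}(p^t-p^{-t})-c_p(s)$ has value $p-1$ and derivative
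$$\Big(\frac{p^2+1}{p+1}+\frac{p-1}{p+1}\Big)\log p=p\log p.$$
The same is true of $p^t-1$, which proves (i).

Under the hypothesis of (ii), $F_p/L_p=(p^t-\chi(p))-(p^t-1)=1-\chi(p)$.

By Lemma 5.1(ii), both sides of (0.2) equal $p^t-(p^t-1)p^{1-t}L_p(t,\Delta)$. This proves (iii).

In particular $pF_p(1,p^2\Delta)=F_p(1,\Delta)$. This gives (iv) for $\Delta=0$. For a nonzero square, it reduces (iv) to (ii) with $\chi=1$. ∎

For $\Delta\neq0$, define
$$L_N^*(t,\Delta)=\pi^{-\frac{t+1}2}\,\Gamma\big(\tfrac{t+1}2\big)\,|\Delta|^{t/2}\prod_{p\nmid N}L_p(t,\Delta)\prod_{p\mid N}F_p(t,\Delta).$$
For $p\mid N$, the identity (0.2) becomes
$$L_N^*(t,p^2\Delta)=L_N^*(t,\Delta)+(p^t-1)(1-p^{1-t})\,L^*_{N/p}(t,\Delta).\tag{5.4}$$
For $m\neq0$, define
$$a_m(r)=\Big(\frac{r+m}{|m|}\Big)_+^{1/2}-\mathbf 1_{m>0},\qquad J_m(v)=\int_0^\infty e^{-4\pi vr}a_m(r)\,\frac{dr}r.$$

**Theorem 5.4.** *Let $\Delta=-4m$. Each $A_m(s,v)$ is holomorphic at $s=\frac12$.*

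(i) *If $m>0$ and $\Delta^\flat=\Delta\prod_{p\mid D}p^{-2k_p}$, then*
$$A_m'(\tfrac12,v)=\delta_D\,L_1^{*\prime}(1,\Delta^\flat)+\sum_{p\mid D}(p-1)\log p\sum_{j=1}^{k_p}L^*_{D/p}(1,\Delta/p^{2j})+\tfrac12L_D^*(1,\Delta)J_m(v).$$

(ii) *If $m<0$, then $A_m'(\frac12,v)=\frac12L_D^*(1,\Delta)J_m(v)$. This vanishes if $\Delta$ is a square.*

(iii) $A_0'(\frac12,v)=\nu_D'(1)-\frac12{\rm vol}(\mathcal M(\mathbb C))\log v$.

*Proof.* For $m\neq0$, we have $G_m=\pi^{-\frac{t+1}2}\Gamma(\frac{t+1}2)|\Delta|^{t/2}\,I_m$, where
$$I_m=\frac{(4\pi v)^\beta}{\Gamma(\beta)}\int_0^\infty e^{-4\pi vr}\Big(\frac{r+m}{|m|}\Big)_+^{t/2}r^{\beta-1}dr.$$
Subtracting $\mathbf 1_{m>0}$ from the middle factor of the integrand subtracts $\mathbf 1_{m>0}$ from $I_m$. The remaining integral is holomorphic near $\beta=0$, with value $J_m(v)$ there. Since $1/\Gamma(\beta)\equiv\beta$, we get
$$I_m\equiv\mathbf 1_{m>0}+\beta J_m(v).\tag{5.5}$$
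For $m=0$, the integral in (5.3) equals $\Gamma(t-\frac12)(4\pi v)^{\frac12-t}$. Thus $G_m$ is holomorphic at $t=1$ for all $m$, and it vanishes there if $m\le0$.

The product $\prod_{p\nmid D}L_p$ has at most a simple pole at $t=1$, and none if $m>0$. Hence $G_m\prod_{p\nmid D}L_p$ is always holomorphic there. By Proposition 5.2 and (3.2), it occurs in $A_m$ multiplied by
$$\prod_{p\mid D}L_p^-+\sum_{p\mid D}c_pL_p\prod_{\ell\mid D/p}L_\ell^-\ \equiv\ \prod_{p\mid D}(L_p^-+c_pL_p)\ \equiv\ \prod_{p\mid D}F_p .$$
The first congruence holds because each $c_p$ vanishes at $s=\frac12$.

If $\Delta$ is a square or zero, the last product is $\equiv0$, by Lemma 5.3(iv) and because $D$ has at least two prime factors. Hence $A_0\equiv\nu_D(t)v^\beta$, which proves (iii). It also follows that $L_D^*(t,\Delta)$ is holomorphic and vanishes at $t=1$ when $\Delta$ is a nonzero square.

For $m\neq0$ we obtain $A_m\equiv L_D^*(t,\Delta)\,I_m$. By (5.5),
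$$A_m'(\tfrac12,v)=\mathbf 1_{m>0}\,L_D^{*\prime}(1,\Delta)+\tfrac12L_D^*(1,\Delta)J_m(v).$$
This proves (ii).

For a negative discriminant $\Delta_1$ and $p\mid D$, differentiating (5.4) gives
$$L_D^{*\prime}(1,p^2\Delta_1)=L_D^{*\prime}(1,\Delta_1)+(p-1)\log p\cdot L^*_{D/p}(1,\Delta_1).$$
Use this to pass from $\Delta$ to $\Delta^\flat$, one factor $p^2$ at a time. By (5.4) again, $L^*_{D/p}(1,\cdot)$ is unaffected by the removal of factors $\ell^2$ with $\ell\mid D/p$. Finally, $L_D^*(t,\Delta^\flat)=\delta_DL_1^*(t,\Delta^\flat)$ by Lemma 5.3(ii). This proves (i). ∎

## Part III. Computations: geometric

### 6. Counting embeddings

Suppose that $\Delta$ is not a square, and let $O_\Delta$ be the quadratic order of discriminant $\Delta$. For an order $O$ in $\mathbb Q(\sqrt\Delta)$, put $h(O)=|{\rm Pic}\,O|$ and
$$\rho(O)=\frac2{|O^\times|}\quad(\Delta<0),\qquad\rho(O)=\frac2\pi\log\varepsilon(O)\quad(\Delta>0),$$
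where $\varepsilon(O)>1$ is the fundamental unit of $O$. If $O$ has conductor $c$, the class number formula [14, I.12.12 and VII.5.11] says that
$$h(O)\rho(O)=\frac{|\Delta_0|^{1/2}}\pi L(1,\chi)\cdot c\prod_{p\mid c}\Big(1-\frac{\chi(p)}p\Big).\tag{6.1}$$

Assume that $\Delta<0$ or that $B_N$ is indefinite. For an embedding $\phi:O_\Delta\to\mathcal R_i$, let $O_\phi$ be the largest order that $\phi$ maps into $\mathcal R_i$. Let $O\supseteq O_\Delta$ have conductor $c$. Eichler's embedding formula [20, III.5] states that
$$\sum_i\#\big(\{\phi:O_\Delta\to\mathcal R_i\mid O_\phi=O\}/\mathcal R_i^\times\big)=\begin{cases}\delta_N\,h(O)&\text{if }(c,N)=1,\\0&\text{otherwise.}\end{cases}\tag{6.2}$$

**Proposition 6.1.** *Under these assumptions,*
$$L_N^*(1,\Delta)=\sum_i\ \sum_{\phi\bmod\mathcal R_i^\times}\rho(O_\phi).$$

*Proof.* By (6.1) and (6.2), the right side equals
$$\frac{|\Delta_0|^{1/2}}\pi L(1,\chi)\,\delta_N\prod_{p\nmid N}\Big(1+\Big(1-\frac{\chi(p)}p\Big)\sum_{j=1}^{k_p}p^j\Big).$$
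So does the left side, since Lemmas 5.1 and 5.3 give
$$p^{k_p}L_p(1,\Delta)=\frac1{1-\chi(p)/p}+\sum_{j=1}^{k_p}p^j,\qquad p^{k_p}F_p(1,\Delta)=\frac{1-\chi(p)}{1-\chi(p)/p}.\qquad∎$$

For $N=D$ and $\Delta=-4m$, the embeddings correspond to the elements of $S(m)$. Hence
$$L_D^*(1,-4m)=\sum_{x\in S(m)/\Gamma}\rho(O_x).\tag{6.3}$$
For $N=D/p$ and $\Delta<0$, the groups $\mathcal R_i^\times$ are finite, and $\phi$ has stabilizer $O_\phi^\times$. Hence
$$L^*_{D/p}(1,\Delta)=2\sum_i\frac{\#\{\phi:O_\Delta\to\mathcal R_i\}}{|\mathcal R_i^\times|}.\tag{6.4}$$

### 7. The horizontal contribution

Let $O$ be an imaginary quadratic order. The $h(O)$ complex elliptic curves with endomorphism ring $O$ form one Galois orbit [3, §11]. They therefore have a common height, which we denote by $h^*_{\rm Fal}(O)$.

**Lemma 7.1.** *Let $m>0$ and $x\in S(m)$, and let $z$ be a fixed point of $x$. Then $A_z$ is isomorphic to a product of two elliptic curves with endomorphism ring $O_x$. In particular $h^*_{\rm Fal}(A_z)=2h^*_{\rm Fal}(O_x)$.*

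*Proof.* We first check that $O_B$ is locally free as a right $O_x$-module. If $p\mid D$, then $O_{B,p}$ contains every integral element of $B_p$. So $O_{x,p}$ is a discrete valuation ring, and the claim is clear. If $p\nmid D$, then $O_{B,p}\simeq M_2(\mathbb Z_p)$ is the sum of its two rows. Each row is a lattice in a free $\mathbb Q_p[x]$-module of rank one, with multiplier ring exactly $O_{x,p}$. A proper ideal of a quadratic order is invertible [3, §7], so each row is free.

A projective module of rank two over a one-dimensional noetherian domain is a sum of two invertible ideals. Thus $O_B\simeq\mathfrak a_1\oplus\mathfrak a_2$. Since $\binom z1$ is an eigenvector of $x$, the right action of $O_x$ becomes an action by scalars on $\mathbb C^2$. Hence $A_z\simeq\mathbb C/\mathfrak a_1\times\mathbb C/\mathfrak a_2$. ∎

**Proposition 7.2.** *For every discriminant $\Delta<0$,*
$$L_1^{*\prime}(1,\Delta)=\sum_{O\supseteq O_\Delta}h(O)\rho(O)\cdot2h^*_{\rm Fal}(O).$$

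*Proof.* Let $z$ lie in the upper half plane, and put $y={\rm Im}\,z$. Kronecker's limit formula [18, Ch. I] is
$$Z(t,z):=\sum_{(a,b)\neq(0,0)}\frac{y^t}{|a-bz|^{2t}}=\frac\pi{t-1}+\pi\big(2\gamma-\log(4y|\eta(z)|^4)\big)+O(t-1).$$
Using $\zeta(t)=(t-1)^{-1}+\gamma+O(t-1)$ and $\Gamma'(1)=-\gamma$, we rewrite it as
$$K(t,z):=\pi^{-\frac{t+1}2}\Gamma\big(\tfrac{t+1}2\big)\,2^{t-1}\frac{Z(t,z)}{\zeta(t)}=1-(t-1)\log\big(4\pi e^{-C}y|\eta(z)|^4\big)+O((t-1)^2).$$

On $E_z=\mathbb C/(\mathbb Z+\mathbb Zz)$, with coordinate $w$, the metric (1.1) gives $\|2\pi i\,dw\|^2=4\pi e^{-C}y$. The discriminant $\eta(z)^{24}(2\pi i\,dw)^{12}$ trivializes the twelfth power of the Hodge bundle of every elliptic scheme, and CM curves have potentially good reduction everywhere. Computing the height with this section gives
$$\sum_{E_z:\ {\rm End}(E_z)=O}K'(1,z)=h(O)\cdot2h^*_{\rm Fal}(O),\tag{7.1}$$
where the sum is over isomorphism classes.

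Now let $f$ run over the $SL_2(\mathbb Z)$-classes of positive definite integral binary forms of discriminant $\Delta$, primitive or not. Write
$$f(a,b)=\frac{|\Delta|^{1/2}}{2\,{\rm Im}\,z_f}\,|a-bz_f|^2,\qquad{\rm Im}\,z_f>0.$$
Then $E_{z_f}$ runs once over the elliptic curves whose endomorphism ring $O_f$ contains $O_\Delta$. The stabilizer of $f$ has order $|O_f^\times|$.

The number $r_\Delta(a)$ counts the $SL_2(\mathbb Z)$-orbits of pairs consisting of such a form and a primitive vector on which it takes the value $a$. One sees this by moving the vector to $(1,0)$. The stabilizer of $f$ acts freely on nonzero vectors, so (5.1) gives
$$\zeta(t)L(t,\Delta)=\sum_f\frac1{|O_f^\times|}\sum_{(a,b)\ne(0,0)}f(a,b)^{-t}.$$
Equivalently, $L_1^*(t,\Delta)=\sum_f\rho(O_f)K(t,z_f)$. Differentiate at $t=1$ and apply (7.1). ∎

**Corollary 7.3.** *For $m>0$ and $\Delta=-4m$, one has $h^{\rm hor}(m)=\delta_D\,L_1^{*\prime}(1,\Delta^\flat)$.*

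*Proof.* The description of $\mathcal Z(m)(\mathbb C)$ in section 2, Lemma 7.1 and (6.2) give
$$h^{\rm hor}(m)=\sum_{x\in S(m)/\Gamma}\rho(O_x)\cdot2h^*_{\rm Fal}(O_x)=\delta_D\sum_{O\supseteq O_{\Delta^\flat}}h(O)\rho(O)\cdot2h^*_{\rm Fal}(O).$$
Now apply Proposition 7.2. ∎

### 8. The vertical contribution

In this section $m>0$ and $\Delta=-4m$.

**Lemma 8.1.** *If $p\nmid D$, then $d_p(m)=0$.*

*Proof.* The fiber of $\mathcal M$ at $p$ has only finitely many supersingular points. So a one-dimensional vertical component of $\mathcal Z(m)$ would contain an ordinary point $(A,\iota,x)$. There $A[p^\infty]=(\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p)^2$, and $x$ acts on the multiplicative and étale parts by $a$ and $-a$, where $a^2=-m$.

By Serre–Tate theory [7], the deformation ring of $(A,\iota)$ is $W[[\mathbf q-1]]$, and $x$ lifts exactly on the locus $\mathbf q^a=\mathbf q^{-a}$. Since $a\neq0$, the series $\mathbf q^{2a}-1$ is not divisible by $p$. So no vertical component passes through this point. ∎

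Now let $p\mid D$. For $x\in B'$ with $x^2=-m$, let $\mathcal N(x)\subset\mathcal N$ be the closed formal subscheme on which $x$ induces an endomorphism of $X$.

**Lemma 8.2.** *The multiplicity of $\mathbb P_{[\Lambda]}\times\{l\}$ in $\mathcal N(x)$ is the number of $j\ge1$ such that $x\in\mathbb Z_p+p^j{\rm End}(\Lambda)$.*

*Proof.* Following Genestier, put $g=x$ if $p\nmid m$, and $g=1+x$ if $p\mid m$. Then $\det g$ is a unit, and $\mathbb Z_p[x]=\mathbb Z_p[g]$ contains $g^{-1}$. So $x$ induces an endomorphism of $X$ if and only if $g$ induces an automorphism. In other words, $\mathcal N(x)$ is the fixed scheme of $g$.

If this scheme contains the given component, then $g$ fixes $[\Lambda]$, and hence $g\Lambda=\Lambda$. So if $g\Lambda\neq\Lambda$, both numbers in the lemma are zero.

If $g\Lambda=\Lambda$, write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in a basis of $\Lambda$. On the chart (1.4), the fixed scheme is given by
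$$cT^2+(d-a)T-b=0.$$
Its multiplicity along $p=0$ is the least of the valuations of $b$, $c$ and $a-d$. This is the largest $j$ such that $g$, or equivalently $x$, lies in $\mathbb Z_p+p^j{\rm End}(\Lambda)$. ∎

**Proposition 8.3.** *For $p\mid D$,*
$$d_p(m)=(p-1)\sum_{j=1}^{k_p}L^*_{D/p}(1,\Delta/p^{2j}).$$

*Proof.* The components of the special fiber of $\mathcal N\times Y$ are indexed by triples $([\Lambda],l,\mathfrak t)$. The elements of $B'$ that preserve $\Lambda$ and $\mathfrak t$ form a maximal order. Its unit group is the stabilizer of the component in $B'^\times$.

The group $\hat B'^\times$ has two orbits on these triples, represented by $([\Lambda_0],0,\mathfrak t_0)$ and $([\Lambda_0],1,\mathfrak t_0)$. Each orbit is isomorphic to $\hat B'^\times/\hat{\mathcal R}^\times$. Modulo $B'^\times$, each orbit therefore contains one component for each $i$, with associated order $\mathcal R_i$.

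The degree of $\omega$ on a component depends only on the $p$-divisible group $X$ over it. The group action changes the quasi-isogeny and the lattice, but not $X$. So this degree takes constant values $e_0$ and $e_1$ on the two orbits.

As $\mathcal M$ is proper and flat, $\omega$ has the same degree on the special and the generic fiber. The special fiber is reduced, so
$$(e_0+e_1)\sum_i|\mathcal R_i^\times|^{-1}=\deg\omega_{\mathbb C}.$$
By (1.2) and (1.3), $e_0+e_1=2(p-1)$.

By Theorem 1.1(i), the pullback of $\mathcal Z(m)$ to $\mathcal N\times\{\mathfrak t\}$ is the disjoint union of the $\mathcal N(x)$, where $x\in B'$ preserves $\mathfrak t$ and $x^2=-m$. Lemma 8.2 now gives
$$d_p(m)=\sum_i\frac{2(p-1)}{|\mathcal R_i^\times|}\sum_{j\ge1}\#\{x\in\mathbb Z+p^j\mathcal R_i: x^2=-m\}.$$

If $x=a+p^jx'$ with $a\in\mathbb Z$ and $x'\in\mathcal R_i$, then $\mathbb Z[x']$ has discriminant $\Delta/p^{2j}$. So $j\le k_p$, and the embedding of $O_\Delta$ defined by $x$ extends to $O_{\Delta/p^{2j}}$. Conversely, $O_\Delta=\mathbb Z+p^jO_{\Delta/p^{2j}}$ for $j\le k_p$. Hence the elements counted for a given $j$ correspond to the embeddings $O_{\Delta/p^{2j}}\to\mathcal R_i$. The proposition follows from (6.4). ∎

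### 9. The archimedean contribution

**Proposition 9.1.** *For $m\neq0$,*
$$\int_{\mathcal M(\mathbb C)}\Xi(m,v)\,\mu=L_D^*(1,-4m)\,J_m(v).$$

*Proof.* If $-m$ is a square, then $S(m)$ is empty, because $B$ is a division algebra. The right side vanishes as well, by Theorem 5.4(ii).

Otherwise, unfold (2.1) and interchange the integrals, whose integrands are positive. The left side becomes
$$\sum_{x\in S(m)/\Gamma}\int_0^\infty e^{-4\pi vr}\,{\rm vol}\,[O_x^\times\backslash U_x(r)]\,\frac{dr}r,\qquad U_x(r)=\{z\in\mathfrak H^\pm:(x,e_z)^2<4(r+m)\}.$$
By (6.3), it suffices to show that this volume is $\rho(O_x)\,a_m(r)$.

Let $m>0$. Then $|(x,e_z)|=2\sqrt m\cosh\lambda$, where $\lambda$ is the hyperbolic distance from $z$ to the fixed point of $x$ in the same half plane. So $U_x(r)$ consists of two discs, whose radius $\lambda_0$ satisfies $\cosh\lambda_0-1=a_m(r)$. Each has $\mu$-area $\cosh\lambda_0-1$. The volume of the quotient stack is therefore $2a_m(r)/|O_x^\times|$, as required.

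Let $m<0$. Then $|(x,e_z)|=2\sqrt{|m|}\sinh\lambda$, where $\lambda$ is the distance from $z$ to the geodesic joining the fixed points of $x$. So $U_x(r)$ consists of two collars, whose half-width $\lambda_0$ satisfies $\sinh\lambda_0=a_m(r)$.

Choose coordinates in which $x$ is diagonal. Then $\varepsilon=\varepsilon(O_x)$ acts by $z\mapsto\pm\varepsilon^{\pm2}z$, and $1\le|z|<\varepsilon^2$ is a fundamental domain in $\mathfrak H^\pm$. It meets each collar in a region of $\mu$-area $\frac1{2\pi}\cdot2\log\varepsilon\cdot2\sinh\lambda_0$. There are two collars, and $\pm1$ acts trivially. So the volume is $\frac2\pi\log\varepsilon\cdot a_m(r)$, as required. ∎

*Proof of Theorem 4.1.* For $m>0$, Corollary 7.3, Lemma 8.1 and Propositions 8.3 and 9.1 identify the three terms of (2.2) with the three terms of Theorem 5.4(i). For $m<0$, only the last term of (2.2) is present, and Proposition 9.1 identifies it with Theorem 5.4(ii). For $m=0$, the terms in $\log v$ in (2.3) and Theorem 5.4(iii) agree. ∎

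This proves Theorem A, with $\mathbf c=-\langle\hat\omega,\hat\omega\rangle-\nu_D'(1)$.

**Remark 9.2.** The value of $\langle\hat\omega,\hat\omega\rangle$ is not part of Theorem A and was not used. It was determined later in [12]; see also [24].

## Part IV. Computations: analytic

### 10. Local Whittaker functions

It remains to prove Proposition 5.2. We may assume that ${\rm Re}\,s$ is large. Let $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By the Bruhat decomposition, the $m$-th Fourier term of $E(\tau,s;N)$ is
$$\mathbf 1_{m=0}\,v^\beta+W_{m,\infty}\prod_{p\nmid N}W_{m,p}^+\prod_{p\mid N}W_{m,p}^-,\tag{10.1}$$
where
$$W_{m,\infty}=v^{-\frac34}\int_{\mathbb R}\Phi_\infty(wn(b)g_\tau,s)\,e(-mb)\,db,\qquad W_{m,p}^\pm=\int_{\mathbb Q_p}\Phi_p^\pm(wn(b),s)\,\psi_p(-mb)\,db.$$

We use two standard facts, for which see [21] and [8]. All measures are self-dual. First, for a Schwartz function $\varphi$ on $V_p^\pm$,
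$$(\omega_\psi(wn(b))\varphi)(0)=\pm\kappa_p\int\varphi(x)\,\psi_p(bQ(x))\,dx,\qquad\prod_{p\le\infty}\kappa_p=1.\tag{10.2}$$
The sign appears because $V_p^+$ and $V_p^-$ have the same determinant and opposite Hasse invariants. The product formula holds because the $V_p^+$ are the completions of a space over $\mathbb Q$.

Second, for $b\neq0$,
$$\int\varphi(x)\,\psi_p(bQ(x))\,dx=\gamma_\psi(bQ)\,|b|^{-\frac32}\int\hat\varphi(x)\,\psi_p(-Q(x)/b)\,dx.\tag{10.3}$$
The Weil index $\gamma_\psi(bQ)$ again takes opposite values on $V_p^+$ and $V_p^-$.

For finite $p$, put $f^\pm(b)=\Phi_p^\pm(wn(b),\frac12)$ and $C_p=\kappa_p|2|_p^{1/2}$.

**Lemma 10.1.** *One has*
$$f^+(b)=\frac{C_p}{\max(1,|b|)}\int_{\mathbb Z_p}\psi_p(-bx^2)\,dx,\qquad f^-(b)=\begin{cases}-C_p/p&\text{if }b\in\mathbb Z_p,\\f^+(b)&\text{if }b\notin\mathbb Z_p.\end{cases}$$

*Proof.* The maximal order of the division algebra is $\mathbb Z_{p^2}\oplus\mathbb Z_{p^2}\Pi$, with $\Pi^2=p$. So in suitable coordinates
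$$Q=-x_1^2-x_2x_3\ \text{ on }\mathfrak L_p^+,\qquad Q=-u_0x_1^2-p\,{\rm N}(y)\ \text{ on }\mathfrak L_p^-=\mathbb Z_p\oplus\mathbb Z_{p^2}.$$
Here $u_0$ is the discriminant of $\mathbb Z_{p^2}$, a unit lying in $1+4\mathbb Z_p$. The two lattices have volumes $|2|_p^{1/2}$ and $p^{-1}|2|_p^{1/2}$. By (10.2), this gives the value of $f^-$ on $\mathbb Z_p$. Integrating over $x_2$ and $x_3$ gives the formula for $f^+$.

Let $b\notin\mathbb Z_p$. By (10.2) and (10.3), $f^\pm(b)$ is a factor independent of the sign, multiplied by the mean of $\psi_p(-Q/b)$ over the dual lattice of $\mathfrak L_p^\pm$. On the dual of either binary summand, $Q$ takes values in $p^{-1}\mathbb Z_p$, so $Q/b$ is integral there. The two means are therefore
$$\int_{\mathbb Z_p}\psi_p\Big(\frac{x^2}{4b}\Big)dx\qquad\text{and}\qquad\int_{\mathbb Z_p}\psi_p\Big(\frac{u_0x^2}{4b}\Big)dx.$$
They are equal, since $(u_0-1)/4b\in\mathbb Z_p$. ∎

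*Proof of Proposition 5.2.* For finite $p$ we have $|a(wn(b))|=\max(1,|b|)^{-1}$. Thus $\Phi_p^\pm(wn(b),s)$ is periodic modulo $\mathbb Z_p$, and only $m\in\mathbb Z$ occur. Note that
$$\max(1,|b|)^{-t}=(1-p^{-t})\sum_{j\ge0}p^{-jt}\,\mathbf 1_{p^{-j}\mathbb Z_p}(b)$$
and that, with $\Delta=-4m$,
$$\int_{p^{-j}\mathbb Z_p}\int_{\mathbb Z_p}\psi_p\big(-b(x^2+m)\big)\,dx\,db=r_\Delta(p^j).$$
Lemma 10.1 and (5.1) therefore give
$$W_{m,p}^+=C_p(1-p^{-2t})\,L_p(t,\Delta),\qquad W_{m,p}^-=W_{m,p}^+-\frac{p+1}p\,C_p.\tag{10.4}$$
By (5.2), the second formula is equivalent to
$$-\frac p{p+1}(p^t-p^{-t})\,W_{m,p}^-=C_p(1-p^{-2t})\,L_p^-(t,\Delta).\tag{10.5}$$

At infinity, put $z=\tau+b$ and $\alpha=\beta+\frac32=\frac t2+1$. Then $|a(wn(b)g_\tau)|=v^{1/2}/|z|$, and the integral of $e(zQ(x))$ over $V_\infty^-$ is $(-iz)^{-3/2}$. So (10.2) gives
$$W_{m,\infty}=-\kappa_\infty v^\beta\int_{\mathbb R}(-iz)^{-\alpha}(i\bar z)^{-\beta}\,e(-mb)\,db.$$
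Insert the formulas
$$(-iz)^{-\alpha}=\frac{(2\pi)^\alpha}{\Gamma(\alpha)}\int_0^\infty e(r_1z)\,r_1^{\alpha-1}dr_1,\qquad(i\bar z)^{-\beta}=\frac{(2\pi)^\beta}{\Gamma(\beta)}\int_0^\infty e(-r\bar z)\,r^{\beta-1}dr.$$
Fourier inversion in $b$ imposes $r_1=r+m$, and we obtain
$$W_{m,\infty}=-\kappa_\infty\frac{(2\pi)^{t+\frac12}v^\beta}{\Gamma(\alpha)\Gamma(\beta)}\,q^m\int_0^\infty e^{-4\pi vr}(r+m)_+^{t/2}\,r^{\beta-1}dr.$$

We have $\kappa_\infty\prod_pC_p=2^{-1/2}$ by (10.2). The duplication formula gives $\Gamma(t+1)=2^t\pi^{-1/2}\,\Gamma(\alpha)\,\beta\,\Gamma(\beta)$. Hence
$$-\frac{\Gamma(t+1)}{2\pi^{t+1}}\,W_{m,\infty}\prod_pC_p=G_m(t,v)\,q^m.\tag{10.6}$$

Now multiply (10.1) by (3.1) and use (10.4)–(10.6). The factor $\zeta(2t)$ cancels $\prod_p(1-p^{-2t})$, and what remains is the formula of Proposition 5.2. ∎
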